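# Rigorous bounds on the short-distance exponents of self-avoiding walks and knotted self-avoiding polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the probability that the $i$th and $j$th vertices of an $N$-step self-avoiding walk (SAW) or self-avoiding polygon (SAP) on the cubic lattice are nearest neighbours. Without any assumption, the mean number of contacts between an initial part of a SAW and the rest is $O(N^{2/5}\ln N)$. It is $O(\ln N)$ if the exponent $\gamma$ is finite. Under the usual scaling hypotheses, our bounds give $\theta(i,j)\ge 2/\nu-3\approx0.404$ for the short-distance exponent of every interior pair of a SAW or unconstrained SAP. For SAP of any knot type $K$ they give $\theta_K\le2/\nu-2$. The lower bound rules out part of the crossover formula of Uehara and Deguchi as an asymptotic law. We also prove, unconditionally, that the polygon numbers satisfy $\sum_{n\ge N}p_n\mu^{-n}\le CN^{-2/3}(\ln N)^5$. In three dimensions the exponent $2/3$ had been reached only for a modified model.

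## 1. Introduction

Loops form in linear polymers, and in ring polymers such as circular DNA, when two distant monomers meet. Excluded volume makes these encounters rarer than they are for an ideal chain. In a ring they may also be affected by the knot type, which thermal motion cannot change. SAW and SAP are the standard models for such chains in a good solvent.

In this paper we prove inequalities for the exponents that govern these encounters on the cubic lattice. So far the exponents have been obtained from simulation and from renormalization group (RG) expansions.

Let us first recall the scaling picture. For two vertices with mean separation $R\sim|j-i|^\nu$, the density of their relative position is expected to behave as

$$p(r;i,j;N)\sim R^{-3}(r/R)^{\theta(i,j)},\qquad r\ll R. \tag{1}$$

Des Cloizeaux [1] introduced the exponents $\theta_0,\theta_1,\theta_2$ for two ends, an end and an inner vertex, and two inner vertices. Duplantier [2] related them to the exponents of star polymers, and star simulations [3] then give $\theta_2\approx0.8$. Baiesi, Orlandini and Stella [4] found by scaling arguments and simulation that the two halves of a SAW have finitely many contacts.

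Uehara and Deguchi [5] estimated $\theta(i,j)$ for all pairs by fitting simulation data. Let $u$ be the length of the shorter tail divided by $j-i$. Their result for inner vertices is

$$\theta(i,j)\approx 0.35+0.39\,\frac{4u}{1+2u}\quad(0<u\le\tfrac12),\qquad \theta(i,j)\approx0.74\quad(u\ge\tfrac12). \tag{2}$$

For thick off-lattice SAP they found values near $0.7$, with little dependence on the knot.

Much less has been proved. The endpoint and midpoint of a SAW are delocalized [6], and its two ends are adjacent with probability at most $N^{-1/2+o(1)}$ [7]. To our knowledge, no positive lower bound on the interior exponents has been derived in three dimensions, even assuming that they exist.

We study the contact probability $P_N(i,j)$, the probability that vertices $i$ and $j$ are at distance 1. At $r=1$, equation (1) predicts $P_N(i,j)\approx N^{-\nu(3+\theta)}$. Our first result is the inequality

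$$\sum_{i\le n<j}P_N(i,j)\le C\ln\chi_N,\qquad \chi_N=\sum_{k=0}^{2N}c_k\mu^{-k}, \tag{3}$$

valid for all $0\le n<N$. Here $c_k$ counts $k$-step SAW and $\mu$ is the connective constant. Our second result is a lower bound on the contact probability of SAP with any knot type. Under the scaling hypotheses of §2.2, together with hyperscaling for the upper bound, the two results give

$$\frac2\nu-3\le\theta\le\frac2\nu-2. \tag{4}$$

With $\nu=0.587597$ [8] this reads $0.403<\theta<1.404$. The lower bound holds at every interior pair of a SAW and for unconstrained SAP. The upper bound holds for unconstrained SAP, for each fixed knot type, and for SAW after averaging along the chain. These bounds are not sharp, and they do not replace numerical estimates of $\theta_2$.

Our third result needs no hypothesis. The number $p_n$ of $n$-step SAP on the cubic lattice satisfies

$$\sum_{n\ge N}p_n\mu^{-n}\le CN^{-2/3}(\ln N)^5. \tag{5}$$

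If $p_n\mu^{-n}\approx n^{\alpha-3}$, this gives $\alpha\le4/3$, where the earlier bound was $\alpha\le2$ [9].

The closest earlier work is that of Madras [10] and Hammond [11]. Madras joined planar polygons by sliding them together. Hammond used local deformations and a comparison with bridges to show that certain joining sites are rare. He obtained the planar analogue of (5), and reached the exponent in (5) for a three-dimensional model in which an edge may be used three times. We use both ideas. The new ingredients are an estimate that controls *all* contacts, however crowded their surroundings (Lemma 1), and a joining procedure for strictly self-avoiding polygons in three dimensions that preserves the knot type (Lemmas 3 and 4).

The paper is organized as follows. In §2 we fix notation and count local moves. In §3 we treat SAW. In §4 we treat SAP and construct the joining. In §5 we prove (5), and §6 contains concluding remarks.

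## 2. Combinatorial methods and notation

### 2.1 Walks, polygons and known estimates

We work on $\mathbb Z^3$ with coordinates $x,y,z$. A *bond* is a lattice edge used by a chain, and $|A|$ is the number of bonds of a chain $A$. Walks start at the origin, and polygons are counted up to translation. All ensembles are uniform. The letters $c,C$ denote positive constants that may change from line to line.

Let $p_n(K)$ count polygons of knot type $K$. We write $0_1$ for the trivial knot and $K=All$ for no constraint. For an $N$-step SAP of type $K$, let $P_K(\ell;N)$ be the contact probability of two vertices $\ell$ steps apart.

The spans $L_x,L_y,L_z$ of a chain are the side lengths of its bounding box. The mean span along an axis is $L_K(n)$ for SAP of type $K$, and $L_{\rm w}(n)$ for SAW.

We use the following facts [12]: $c_n\ge\mu^n$, $p_n\le2\mu^n$, and there are at most $\mu^n$ bridges of $n$ steps. A bridge is a SAW whose heights satisfy $y_0<y_k\le y_n$ for $1\le k\le n$. We also use Kesten's bounds [13],

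$$c_n\le\mu^ne^{Cn^{2/5}\ln n}\quad(n\ge2),\qquad p_n\ge\mu^ne^{-Cn^{2/5}\ln n}\quad(n\ge4\text{ even}). \tag{6}$$

### 2.2 Scaling hypotheses

No lemma or theorem below uses a scaling hypothesis. The following standard hypotheses enter only in the corollaries, where bounds on probabilities are converted into bounds on exponents.

- **(H1)** $c_n=\mu^nn^{\gamma-1+o(1)}$ and $p_n=\mu^nn^{\alpha-3+o(1)}$.
- **(H2)** The mean spans are $n^{\nu+o(1)}$, with $\nu>1/2$.
- **(H3)** The law (1) extends to $r=1$. Precisely, for $0<s<t<1$,
$$P_N(i,j)=N^{-\nu(3+\theta(s,t))+o(1)}$$
whenever $i/N\to s$ and $j/N\to t$ with $j-i$ odd. In the same way, for odd $\ell$ with $\ell/N\to\lambda\in(0,1)$, the probability $P_K(\ell;N)$ defines $\theta_K(\lambda)$, and the average of $P_N(i,i+\ell)$ over $i$ defines $\bar\theta(\lambda)$.
- **(H4)** For the knot $K$ considered and for $0_1$, we have $p_n(K)=\mu_0^nn^{\alpha_K-3+o(1)}$ with a common $\mu_0$ [14].

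*Hyperscaling* means $\alpha=\alpha_{0_1}=2-3\nu$.

### 2.3 Contacts and active plaquettes

A *plaquette* is a unit square. A *push* replaces one bond by the other three sides of a plaquette. A *flip* replaces two consecutive bonds on a plaquette by its other two sides. If the new sites are not already on the chain, these familiar moves preserve self-avoidance, endpoints and knot type.

Let $A$ and $B$ be disjoint self-avoiding paths. A *contact* is a lattice edge joining a site of $A$ to a site of $B$. Let $M(A,B)$ be the number of contacts.

Call a plaquette *$A$-active* if it has a corner in $B$, and its corners in $A$ are exactly the sites of one bond, or of two consecutive bonds, of $A$ lying on it. Then $A$ can be pushed or flipped across the plaquette. The result is self-avoiding and meets $B$. Define $B$-active in the same way, and let $T$ be the number of plaquettes that are active in either sense.

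**Lemma 1.** $M\le10T+36$.

*Proof.* We may assume that each path has a bond, since otherwise $M\le6$. A *flag* is a contact together with a perpendicular bond sharing a site with it. We count the number $F$ of flags in two ways.

Consider a flag formed by a contact from $a\in A$ to $b\in B$ and a bond from $a$ to $a+e$. It spans a plaquette. By the definition of activity:

(∗) If this plaquette is not active, then $b+e\in A$, and no bond joins $a+e$ to $b+e$.

The same holds with $A$ and $B$ exchanged. Hence an inactive plaquette that contains a flag contains exactly one flag and two contacts. Each contact lies on four plaquettes, so there are at most $2M$ such plaquettes. An active plaquette contains at most four flags. Thus

$$F\le2M+4T. \tag{7}$$

Next consider a site with $k$ contacts and $f$ flags, and suppose it is not an endpoint. Each contact is perpendicular to at least one of its two bonds, and each bond is collinear with at most one contact. So $f\ge\max(k,2k-2)$. This gives $f\ge4k/3$ unless $k\in\{1,2\}$, in which case $f\ge4k/3-2/3$. At an endpoint, $k\le5$ and $f\ge k-1\ge4k/3-8/3$.

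We claim that a site with $k\in\{1,2\}$ is a corner of an active plaquette or is in contact with an endpoint. Suppose that $b\in B$ has a contact with $b+w_1\in A$ and has neither property.

The site $b+w_1$ has a bond in some direction $w_2\perp w_1$. By (∗), $b+w_2\in A$, and this site has no bond in direction $w_1$. It therefore has a bond in a direction $w_3\perp w_2$ with $w_3\ne w_1$. By (∗) again, $b+w_3\in A$. So $b$ has at least three contacts, which proves the claim.

There are thus at most $4T+20$ sites with $k\in\{1,2\}$. The values of $k$ sum to $2M$, so

$$F\ge\tfrac83M-\tfrac23(4T+20)-\tfrac{32}3.$$

Comparison with (7) proves the lemma. ∎

### 2.4 The entropy cost of contacts

Put $\kappa=\frac1{240}\ln(1+\mu^{-2})$.

**Lemma 2.** Let $\mathcal P$ be a finite set of pairs $(A,B)$ of disjoint self-avoiding paths. Let $\mathcal P'$ contain every pair obtained from one of them by moving one of its two paths across a set, possibly empty, of vertex-disjoint plaquettes that are active for that path. Then

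$$\sum_{\mathcal P}\mu^{-|A|-|B|}e^{\kappa M(A,B)}\le C\sum_{\mathcal P'}\mu^{-|A|-|B|}. \tag{8}$$

A path of $k$ bonds has at most $2k+1$ bonds after such moves.

*Proof.* Divide the plaquettes into 12 families according to their orientation and the parities of their two in-plane coordinates. Each family partitions the lattice sites. A *class* $J$ is a family together with one of the letters $A$, $B$. Let $T_J$ count the plaquettes of that family that are active for that letter.

By Lemma 1, one of the 24 classes has $T_J\ge(M-36)/240$. Hence

$$e^{\kappa M}\le C\sum_J(1+\mu^{-2})^{T_J}.$$

Fix a class, say with letter $A$. For any subset $S$ of its $T_J$ plaquettes, perform all the corresponding moves and call the result $A^S$. The plaquettes are disjoint, so $A^S$ is self-avoiding. Also $|A^S|\le|A|+2|S|\le2|A|+1$.

The map $(A,B,S)\mapsto(A^S,B)$ is injective. Indeed, $S$ consists of the plaquettes of the family that contain a site of $A^S\cap B$, and once $S$ is known the moves can be undone. Finally,

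$$\sum_S\mu^{-|A^S|}\ge\mu^{-|A|}(1+\mu^{-2})^{T_J}.$$

Summing over $\mathcal P$ and over the classes gives (8). ∎

## 3. Short-distance correlation of SAW

### 3.1 Number of contacts between two parts of a SAW

Let $M_n$ be the number of pairs $i\le n<j$ whose vertices are at distance 1.

**Theorem 1.** For all $0\le n<N$, the sum over $N$-step SAW satisfies

$$\sum_\omega e^{\kappa M_n(\omega)}\le C\mu^N\chi_N^2. \tag{9}$$

Consequently (3) holds, and

$$\sum_{i<j}(j-i)P_N(i,j)\le CN\ln\chi_N. \tag{10}$$

*Proof.* Delete the bond from vertex $n$ to vertex $n+1$, leaving paths $A$ and $B$. Apply Lemma 2, taking for $\mathcal P'$ all pairs of SAW of at most $2N$ steps each, with $A$ starting at the origin and $B$ starting next to the end of $A$. Their total weight is $6\chi_N^2$, which gives (9).

Divide (9) by $c_N\ge\mu^N$ and use Jensen's inequality. This gives $\langle M_n\rangle\le C\ln\chi_N$, which is (3). Summing over $n$ gives (10). ∎

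By (6), $\ln\chi_N=O(N^{2/5}\ln N)$. Hence the contact probability, averaged over all pairs with $j-i\ge\eta N$ for fixed $\eta>0$, is $O(N^{-8/5}\ln N)$ with no assumption. The elementary fact that a site has six neighbours gives only $O(N^{-1})$. If $c_n\mu^{-n}$ is bounded by a power of $n$, the average is $O(N^{-2}\ln N)$.

### 3.2 Lower bound on the exponents $\theta(i,j)$

**Corollary 1.** Assume (H3) and $c_n\le\mu^n\exp(n^{o(1)})$, which is weaker than (H1). Then for all $0<s<t<1$ and $0<\lambda<1$,

$$\theta(s,t)\ge\frac2\nu-3,\qquad\bar\theta(\lambda)\ge\frac2\nu-3. \tag{11}$$

*Proof.* Consider the pairs with $j-i$ odd for which $|i-sN|$ and $|j-tN|$ are at most $N/\ln N$. There are at least $cN^2/\ln^2N$ of them. By (10), one of them satisfies

$$P_N(i,j)\le CN^{-2}\ln^2N\,\ln\chi_N=N^{-2+o(1)}.$$

Applying (H3) along these pairs gives $\nu(3+\theta(s,t))\ge2$. For $\bar\theta$, apply (10) in the same way to the odd values of $\ell=j-i$ within $N/\ln N$ of $\lambda N$. ∎

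Formula (2) falls below $0.403$ when $0<u<0.036$. It therefore cannot give the asymptotic exponent in this wedge, and the fitted values there must be read as effective exponents. Corollary 1 says nothing about the boundary $u=0$, where $\theta_1$ is defined.

## 4. Short-distance correlation of SAP

### 4.1 Upper bound on the contact probability

**Theorem 2.** For every $K$ with $p_N(K)>0$, including $K=All$,

$$\sum_{\ell=1}^{N-1}\min(\ell,N-\ell)\,P_K(\ell;N)\le C\left[\ln\chi_N+\ln\frac{\mu^N}{p_N(K)}\right]. \tag{12}$$

Moreover, $p_N(K)$ may be replaced by $p_N$ on the right, except for a set of knot types of total probability at most $1/N$.

*Proof.* There are $2Np_N(K)$ rooted oriented polygons of type $K$. Each is an $(N-1)$-step SAW. Let $M$ count the contacts between its first $N/2$ and last $N/2$ vertices. By cyclic symmetry, $\langle M\rangle_K$ is the left side of (12). By (9),

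$$\langle e^{\kappa M}\rangle_K\le C\chi_N^2\,\mu^N/p_N(K),$$

and Jensen's inequality gives (12).

The average of $\langle e^{\kappa M}\rangle_K$ over knot types, weighted by their probabilities, is $\langle e^{\kappa M}\rangle_{All}$. By Markov's inequality, $\langle e^{\kappa M}\rangle_K\le N\langle e^{\kappa M}\rangle_{All}$ outside a set of probability $1/N$. Since $\chi_N\ge N$, the second statement follows. ∎

For $K=All$ and for these typical knot types, (6) shows that (12) is $O(N^{2/5}\ln N)$.

### 4.2 Joining two polygons without changing the knot

To bound contact probabilities from below, we slide two polygons together and join them. The difficulty is that they may be densely packed where they approach each other. The next lemma shows that a bond can always be drawn out.

**Lemma 3.** Let $b$ be a lattice site, and let $a$ be a vertex of a polygon $\omega$ nearest to $b$, with $D=|b-a|\ge100$. Choose signed lattice axes $e_1,e_2,e_3$ such that $\xi=(b-a)/D$ has components $\xi_1\ge\xi_2\ge\xi_3\ge0$.

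After at most one flip near $a$, the polygon has a *free* bond within distance 6 of $a$. This means a bond perpendicular to $e_1$ such that the sites beyond both of its ends in direction $e_1$ are vacant, up to the plane through $b$ perpendicular to $e_1$.

*Proof.* Put $h(v)=\xi\cdot(v-a)$, so that $|v-b|^2=D^2-2Dh(v)+|v-a|^2$. Since $\xi_1\ge1/\sqrt3$, any site with $|v-a|\le10$ and $h(v)\ge\xi_1$ is closer to $b$ than $a$ is. Such a site is vacant, and so are the sites beyond it in direction $e_1$, up to the plane through $b$.

Call a vertex *high* if $h\ge0$. Let $v$ be high with $|v-a|\le3$. The sites beyond $v$ in direction $e_1$ are vacant, so $v$ has a bond in some direction $e\perp e_1$. For any such bond put $v'=v+e+e_1$. Then $h(v')\ge0$, so the sites beyond $v'$ are also vacant. There are three cases.

1. The site $v'$ is vacant. Then the bond from $v$ to $v+e$ is free.
2. A bond joins $v+e$ to $v'$. Then we flip $v+e$ to $v+e_1$, and the new bond from $v+e_1$ to $v'$ is free.
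3. The site $v'$ is a high vertex with no bond in direction $\pm e_1$. Then $e\in\{-e_2,-e_3\}$, since otherwise $h(v')\ge\xi_1$.

We may suppose that case 3 always occurs. Applied to $a$, it gives a high vertex $v$ with both bonds perpendicular to $e_1$. Applied to $v$, it shows that these bonds have directions $-e_2$ and $-e_3$. It also shows that

$$w_2=v+e_1-e_2,\qquad w_3=v+e_1-e_3$$

are high vertices with both bonds perpendicular to $e_1$. They are within distance $2\sqrt2<3$ of $a$, so their bonds too have directions $-e_2$ and $-e_3$.

Thus $w_2$ and $w_3$ are both joined to $v+e_1-e_2-e_3$. Flip this corner to the vacant site $v+e_1$. The new bond from $v+e_1$ to $w_2$ is free. ∎

Fix a sufficiently large integer $\rho$ and put $\sigma=10\rho$. Let $\pi$ be the projection onto the $yz$-plane. For two polygons in fixed reference positions, an *admissible offset* is a translation of the second in the $y$ and $z$ directions after which the two projections share a site.

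**Lemma 4.** Let $\omega,\omega'$ be polygons of lengths $n,m$. Every admissible offset yields a polygon $\phi$ of length $n+m+2\sigma$ and a marked plaquette $Q$ with the following properties.

1. Two opposite sides of $Q$ are bonds of $\phi$. Deleting them leaves arcs of $n+\sigma-1$ and $m+\sigma-1$ bonds, and the ends of each arc are adjacent.
2. If $\omega'$ is unknotted, then $\phi$ has the knot type of $\omega$.
3. Each pair $(\phi,Q)$ arises from at most $C$ choices of $\omega$, $\omega'$ and offset.

*Proof.* **Sliding.** Move $\omega'$ by unit steps from $x=+\infty$, and stop when the distance $D$ between the vertex sets is first at most $\rho$. Then $D>\rho-1$. Let $a\in\omega$ and $b\in\omega'$ be a closest pair. Regarding the polygons as curves, we have

$$\operatorname{dist}(\omega,\omega'+\tau e_x)\ge D-2\qquad\text{for all real }\tau\ge0. \tag{13}$$

Take the axes $e_1,e_2,e_3$ of Lemma 3, and write $x_1$ for the coordinate along $e_1$. Since $|b+e_x-a|>D$, the integer $(b-a)\cdot e_x$ is nonnegative. Hence $e_1\cdot e_x\ge0$.

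Let $\Omega$ be the set of points within distance $D-3$ of both $a$ and $b$. It is convex and misses both polygons.

**Drawing out two bonds.** Apply Lemma 3 to $\omega$ at $a$, and to $\omega'$ at $b$ with the axes reversed. Let $k$ be the integer part of $x_1((a+b)/2)$. Push the free bond of $\omega$ along $e_1$ until it becomes a bond $\beta$ in the plane $x_1=k$. Push that of $\omega'$ along $-e_1$ until it becomes a bond $\beta'$ in the plane $x_1=k+1$. Each polygon gains at most $2\rho$ bonds.

Both $\beta$ and $\beta'$ lie within distance

$$D\sqrt{1-3\xi_1^2/4}+C\le\tfrac{\sqrt3}2D+C$$

of both $a$ and $b$, with $C$ independent of $\rho$. In the plane $x_1=k$, let $\Delta$ be the $D/20$-neighbourhood of the segment joining the midpoints of $\beta$ and $\beta'-e_1$. For large $\rho$, both $\Delta$ and $\Delta+e_1$ lie in $\Omega$.

**Aligning them.** Choose a lattice edge $g\subset\Delta$ within distance 10 of $\beta$, distinct from $\beta$ and $\beta'-e_1$. Put $g'=g+e_1$. Replace $\beta$ by a self-avoiding path in $\Delta$ that has the same ends and contains $g$. Replace $\beta'$ by such a path in $\Delta+e_1$ containing $g'$.

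We choose the lengths so that each polygon has gained exactly $\sigma$ bonds in total. This requires a planar cycle through two given edges, with a prescribed even length between $8\rho$ and $10\rho+2$. The boundary of a strip of squares joining the two edges has length at most $3\rho$. It can be lengthened two bonds at a time by attaching a winding strip, for which $\Delta$ has room of order $\rho^2$.

Each cycle bounds a planar disc that meets its polygon only in $\beta$ or $\beta'$. So the resulting polygons $\omega_1,\omega_1'$ have the knot types of $\omega,\omega'$. By construction:

- the new part of $\omega_1$ lies in $x_1\le k$, within distance $D-3$ of $a$;
- the new part of $\omega_1'$ lies in $x_1\ge k+1$, within distance $D-3$ of $b$.

These facts, together with (13) and $e_1\cdot e_x\ge0$, show that $\omega_1$ and $\omega_1'+\tau e_x$ are disjoint for all $\tau\ge0$.

**Joining.** Let $Q$ be the plaquette with sides $g$ and $g'$. Replace these two sides by the other two to obtain $\phi$. Property 1 is immediate. All changes lie within distance $2\rho$ of each of $a$, $b$ and $Q$. So $(\phi,Q)$ determines $\omega\cup\omega'$ outside a ball of fixed radius, which gives property 3.

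For property 2, translate $\omega_1'$ by $\tau e_x$, stretching $Q$ into the parallelogram between $g$ and $g'+\tau e_x$. Its points have the form $q+\tau'e_x$, with $q\in Q\subset\Omega$ and $0\le\tau'\le\tau$. Such a point is within $D-3$ of both $b+\tau'e_x$ and $a+\tau'e_x$. By (13) it misses $\omega$ and $\omega'+\tau e_x$.

Apart from its two end edges, the parallelogram lies strictly between the half-spaces containing the two new parts. The deformation is therefore an isotopy of $\phi$. For large $\tau$, a plane $x=\text{const}$ separates the two polygons and cuts the parallelogram in one segment. Hence $\phi$ is their connected sum. ∎

We count admissible offsets by a standard argument on a torus.

**Lemma 5.** Let $\bar\omega'$ be the reflection of $\omega'$ under $y\mapsto-y$. The numbers of admissible offsets for $(\omega,\omega')$ and for $(\omega,\bar\omega')$ sum to at least $2L_y(\omega)L_z(\omega')$.

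*Proof.* Choose a path in $\pi(\omega)$ with displacement $U$, where $U_y=L_y(\omega)$. Choose a path in $\pi(\omega')$ with displacement $V$, where $V_z=L_z(\omega')$.

Suppose $U$ and $V$ are independent. On the torus $\mathbb R^2/(\mathbb ZU+\mathbb ZV)$ the paths become closed curves with intersection number $\pm1$. They therefore meet after any lattice translation, and as lattice paths they meet at a site. So every class of $\mathbb Z^2/(\mathbb ZU+\mathbb ZV)$ contains an admissible offset.

There are thus at least $|U_yV_z-U_zV_y|$ admissible offsets, and this is trivially true when $U,V$ are dependent. Reflection changes the sign of $V_y$. Adding the two bounds proves the lemma. ∎

### 4.3 Lower bound on the contact probability

**Theorem 3.** Let $N=n+m+2\sigma$ and $\ell=m+\sigma-1$, with $m\ge4$ even. For every knot type $K$ with $p_n(K)>0$,

$$P_K(\ell;N)\ge c\,\frac{p_n(K)\,p_m(0_1)}{N\,p_N(K)}\,L_K(n)\,L_{0_1}(m). \tag{14}$$

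The same holds with both $K$ and $0_1$ replaced by $All$. For SAW,

$$\sum_iP_N(i,i+\ell)\ge c\,\frac{c_n\,p_m}{c_N}\,\bigl[L_{\rm w}(n)L_{All}(m)-Cm\bigr]. \tag{15}$$

*Proof.* The set of unknots is invariant under reflection. By Lemma 5, there are at least $p_n(K)p_m(0_1)L_K(n)L_{0_1}(m)$ triples consisting of a polygon of type $K$, an unknot and an admissible offset.

Join each triple by Lemma 4. Root $\phi$ at an end of $g'$, and orient it along $\omega_1'\setminus g'$. Then vertices $0$ and $\ell$ are adjacent, and the rooted polygon determines $Q$. There are $2Np_N(K)P_K(\ell;N)$ rooted oriented polygons of type $K$ with this contact, and each is obtained at most $C$ times. This proves (14). The unconstrained case is identical.

For (15), let $\omega$ be a SAW. The construction still works if no end of $\omega$ is within distance 3 of $a$. If an end is that close, its projection is within $\rho+3$ of the projection of $\omega'$, which happens for at most $Cm$ offsets. Every other offset produces an $N$-step SAW with a marked contact $(i,i+\ell)$, again with bounded multiplicity. ∎

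### 4.4 Bounds on the exponents $\theta_K(\lambda)$

**Corollary 2.** Under (H1)–(H3), for $0<\lambda<1$,

$$\frac2\nu-3\le\theta_{All}(\lambda)\le\frac{4-\alpha}\nu-5, \tag{16}$$

and the same bounds hold for $\bar\theta(\lambda)$. Under (H2)–(H4), for every knot type $K$,

$$\theta_K(\lambda)\le\frac{4-\alpha_{0_1}}\nu-5. \tag{17}$$

With hyperscaling, both upper bounds equal $2/\nu-2$.

*Proof.* Under (H1), the right side of (12) for $K=All$ is $O(\ln N)$. So some odd $\ell$ within $N/\ln N$ of $\lambda N$ has $P_{All}(\ell;N)\le N^{-2+o(1)}$. This gives the lower bound in (16). The lower bound for $\bar\theta$ is in Corollary 1.

For the upper bounds, take $m/N\to\lambda$. Then (14) gives

$$P_K(\ell;N)\ge N^{\alpha_{0_1}-4+2\nu+o(1)},$$

because the exponential factors and the exponent $\alpha_K$ cancel. Thus $\nu(3+\theta_K)\le4-\alpha_{0_1}-2\nu$, which is (17). The unconstrained case is the same with $\alpha$. For SAW we use (15), in which the term $Cm$ is negligible since $2\nu>1$. ∎

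The bound (17) does not depend on the knot or on $\lambda$. The estimates for thick SAP in [5] lie inside the interval (4), as do the values $0.74$ and $0.8$ for SAW.

## 5. Number of SAP on the cubic lattice

The two sides of (16) imply $\alpha\le2-2\nu$, and necessarily $\nu\ge1/3$. We now derive the resulting bound on $p_n$ without any hypothesis. Following Hammond [11], we cut polygons at their extreme levels, so that $\chi_N$ is replaced by a sum over bridges.

**Theorem 4.** Inequality (5) holds for all $N\ge2$.

*Proof.* Let

$$I_N=\{n:N\le n+2\sigma\le2N\},\qquad W_N=\sum_{n\in I_N}p_n\mu^{-n}.$$

Joining two polygons with lengths in $I_N$ gives a length in $I_{2N}$. It suffices to prove $W_N\le CN^{-2/3}\ln^5N$ for large $N$, and then sum over dyadic intervals.

**Contacts between two bridges.** Let $\phi$ be a polygon with $L_y\ge1$. It has a bond in its lowest plane $y=\text{const}$ and a bond in its highest. Delete the lexicographically first bond in each of these planes. This leaves two paths $A,B$ crossing the slab between the planes. Put $M^*(\phi)=M(A,B)$.

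An active plaquette has at least three corners in $A\cup B$, so it lies in the slab. The moves of Lemma 2 therefore give paths that still cross the slab and stay inside it. Such a path becomes a bridge when one initial step is added, so there are at most $\mu^{k+1}$ of them with $k$ bonds and a given start. Lemma 2 gives

$$\sum_{|\phi|\le4N}\mu^{-|\phi|}e^{\kappa M^*(\phi)}\le CN^2.$$

Now use $M^*\le t+\kappa^{-1}e^{\kappa(M^*-t)}$ with $t=3\kappa^{-1}\ln N$. We obtain

$$\sum_{|\phi|\in I_{2N}}\mu^{-|\phi|}M^*(\phi)\le CW_{2N}\ln N+C/N. \tag{18}$$

Both sums run over polygons with $L_y\ge1$.

**Polygons of similar shape.** Polygons with $L_y\ge L_z\ge L_x$ carry at least one sixth of the weight $W_N$. The bounding box of an $n$-step polygon contains at least $n$ sites, and $L_z\ge1$. Hence $L_yL_z\ge n^{2/3}/4$.

Sort these polygons by the conditions

$$L\le L_y<\tfrac{21}{20}L,\qquad H\le L_z<2H,$$

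where $L$ is a power of $21/20$ and $H$ is a power of 2. There are $O(\ln^2N)$ groups, so one group $\mathcal G$ has weight at least $cW_N/\ln^2N$. It is invariant under $y\mapsto-y$, and it has $LH\ge cN^{2/3}$ and $L\ge cN^{1/3}$.

**Joining within the group.** By Lemma 5, a pair from $\mathcal G$ has at least $LH$ admissible offsets on average over the reflection. Discard the offsets for which the two lowest levels differ by at most $L/20+4\rho$. For large $N$, their number is at most

$$(L/10+8\rho+1)\,4H\le LH/2.$$

For each remaining offset, one polygon extends more than $4\rho$ above the other, and the other extends more than $4\rho$ below the first. The joining therefore does not reach the extreme planes of $\phi$. The two bonds deleted in the definition of $M^*(\phi)$ lie one on $\omega_1$ and one on $\omega_1'$. Consequently $g$ is a contact between $A$ and $B$.

By property 3 of Lemma 4, each $\phi$ is obtained at most $CM^*(\phi)$ times. Combining this with (18), we find

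$$c\,N^{2/3}\,\frac{W_N^2}{\ln^4N}\le CW_{2N}\ln N+\frac CN. \tag{19}$$

**Iteration.** Put $X_N=N^{2/3}W_N/\ln^5N$. Then (19) gives $X_{2N}\ge cX_N^2-1$ for all large $N$. If one such $X_N$ exceeded a sufficiently large constant, $X_{2^kN}$ would grow doubly exponentially in $k$. This is impossible, since $p_n\le2\mu^n$ gives $W_N\le CN$. Hence $X_N$ is bounded. ∎

By Markov's inequality on dyadic intervals, for each $\delta>0$ we have

$$p_n\le n^{-5/3+\delta}\mu^n$$

for a set of even $n$ of full density. This is the bound anticipated in [11] for the cubic lattice.

The end-to-end contact probability is $P_N(0,N)=2(N+1)p_{N+1}/c_N$. It is therefore at most $N^{-2/3+\delta}$ for a set of odd $N$ of full density. On that set this improves the exponent $1/2$ of [7].

## 6. Concluding remarks

We have bounded the contact probabilities of SAW and SAP on the cubic lattice from above and below. Under the usual scaling hypotheses, the short-distance exponent is at least $2/\nu-3$ at every interior pair of a SAW or unconstrained SAP, however close to an end on the scale of the chain. For SAP of any knot type it is at most $2/\nu-2$. The same estimates give the unconditional bound (5).

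Lemmas 1 and 2, Theorem 1 and inequality (12) for $K=All$ also hold on the square lattice, because the active plaquettes of a planar configuration lie in its plane. A recent preprint of Lu [15] bounds both $\ln(c_n/\mu^n)$ and $\ln(\mu^n/p_n)$ by $\exp(C\sqrt{\ln n})$ on that lattice. With this input, the averaged contact probability there is at most $N^{-2+o(1)}$ with no scaling hypothesis. An analogous bound in three dimensions would raise our unconditional exponent from $8/5$ to $2$.

Two questions remain open. We have not proved that $\theta(s,t)$ is constant in the interior, as the theory of [2] predicts. We also have no asymptotic lower bound on $\theta_K$ for a fixed knot. A fixed knot type is exponentially rare [16], so the last term in (12) eventually grows linearly in $N$.

## References

[1] J. des Cloizeaux, *J. Physique* **41** (1980) 223.

[2] B. Duplantier, *J. Stat. Phys.* **54** (1989) 581.

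[3] H.-P. Hsu, W. Nadler and P. Grassberger, *Macromolecules* **37** (2004) 4658; arXiv:cond-mat/0310534.

[4] M. Baiesi, E. Orlandini and A. L. Stella, *Phys. Rev. Lett.* **87** (2001) 070602; arXiv:cond-mat/0104201.

[5] E. Uehara and T. Deguchi, Exponents of interchain correlation for self-avoiding walks and knotted self-avoiding polygons, arXiv:1305.2262.

[6] H. Duminil-Copin, A. Glazman, A. Hammond and I. Manolescu, *Ann. Probab.* **44** (2016) 955.

[7] A. Hammond, On self-avoiding polygons and walks: the snake method via pattern fluctuation, arXiv:1808.09597.

[8] N. Clisby and B. Dünweg, *Phys. Rev. E* **94** (2016) 052102.

[9] N. Madras, Bounds on the critical exponent of self-avoiding polygons, in *Random Walks, Brownian Motion, and Interacting Particle Systems* (Birkhäuser, 1991).

[10] N. Madras, *J. Stat. Phys.* **78** (1995) 681.

[11] A. Hammond, An upper bound on the number of self-avoiding polygons via joining, *Ann. Probab.* **46** (2018) 175; arXiv:1808.09032.

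[12] N. Madras and G. Slade, *The Self-Avoiding Walk* (Birkhäuser, 1993).

[13] H. Kesten, On the number of self-avoiding walks II, *J. Math. Phys.* **5** (1964) 1128.

[14] E. Orlandini, M. C. Tesi, E. J. Janse van Rensburg and S. G. Whittington, *J. Phys. A* **31** (1998) 5953.

[15] Z. Lu, Counting and displacement of square-lattice self-avoiding walks, arXiv:2612.12470.

[16] C. E. Soteros, D. W. Sumners and S. G. Whittington, *Math. Proc. Camb. Phil. Soc.* **111** (1992) 75.
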